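\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GD}{\Gamma_{\mathcal D}}
\newcommand{\GR}{\Gamma_{\mathcal R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dn}{\partial_{\mathrm n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Picone identity and the exact range of uniqueness\\ of the stable solution in indefinite problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the nonlinearities $f$, with $f(0)=0$, for which $\cL u=\lambda u-a(x)f(u)$ has at most one linearly stable positive solution for every weight $a$ and every $\lambda$. Up to a factor and a linear term, they are $u^p$, $p>0$, and $u\log u$. Any other $f$ produces arbitrarily many such solutions, for every prescribed domain, operator and mixed boundary condition. The only case that must be excluded is that of a constant principal eigenfunction together with an $f$ vanishing near zero. For $f(u)=u^p$, $p>1$, we also solve a problem of Fern\'andez-Rinc\'on and L\'opez-G\'omez on the end of the stable branch. Below the Joseph--Lundgren exponent, the branch blows up if, and only if, it reaches the principal eigenvalue of $a^{-1}(0)$. Both alternatives occur, and the exponent is optimal.

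\medskip\noindent
\emph{Keywords:} Picone identity, superlinear indefinite problems, stable solutions, uniqueness, multiplicity, Joseph--Lundgren exponent.

\noindent\emph{MSC:} 35J61, 35B35, 35B09, 35B45, 35A02.
\end{abstract}

\section{Introduction}

In 1910 M. Picone \cite{Pi} obtained the Sturm comparison theorem from an identity for the quotient of two solutions. More than eighty years later, H. Berestycki, I. Capuzzo-Dolcetta \& L. Nirenberg \cite{BCDN} applied an identity of the same kind to semilinear equations with a sign-changing weight, a subject also studied by T. Ouyang \cite{Ou2} and S. Alama \& G. Tarantello \cite{AT}. It has since become a basic tool for the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\cL u=\lambda u-a(x)f(u)&\hbox{in }\Omega,\\
\cB u=0&\hbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^N$, $N\ge1$, is a bounded domain of class $\cC^2$, and $\cL=-\mathrm{div}(A\nabla\cdot)+C$ is uniformly elliptic, with $A$ symmetric of class $\cC^1(\bar\Omega)$ and $C\in\cC(\bar\Omega)$. The boundary is the union of two disjoint closed sets $\GD$ and $\GR$, with $\cB u=u$ on $\GD$ and $\cB u=\langle A\nabla u,\mathrm n\rangle+\beta u$ on $\GR$, where $\beta\in\cC(\GR)$ has arbitrary sign. Unless otherwise stated, $a\in\cC(\bar\Omega)$. We always assume that
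\[
f\in\cC[0,\infty)\cap\cC^1(0,\infty),\qquad f(0)=0,
\]
and we denote by $(\sigma_0,\varphi_0)$ the principal eigenpair of $(\cL,\cB)$, with $\int_\Omega\varphi_0^2=1$.

When $f(u)=u^p$ and $a$ changes sign, \eqref{P} may have very many positive solutions; see M. Fencl \& J. L\'opez-G\'omez \cite{FeLG} and J. C. Sampedro \cite{Sa} for recent accounts. Nevertheless, R. G\'omez-Re\~nasco \& J. L\'opez-G\'omez \cite{GL0,GL1} discovered that at most one of them is stable (see also \cite[Ch.~9]{LG15}). S. Fern\'andez-Rinc\'on \& J. L\'opez-G\'omez \cite[Ths.~3.8 and 4.1]{FL} proved this in the present setting for $p\ge2$. For smaller $p$ and for $u\log u$ they obtained a local result, provided $\GD=\emptyset$ \cite[Th.~3.6]{FL}. They also showed that perturbations of a power can create supercritical turning points \cite[Sec.~3.4]{FL}. This leaves undecided for which $f$ the stable solution is unique.

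Our main result settles that question. Set
\[
f_p(s):=\frac{s^p-s}{p-1}\quad(p\ne1),\qquad f_1(s):=s\log s .
\]
Fix $\Omega$, $\cL$ and $\cB$, and, if $\varphi_0$ is constant, assume that $f$ does not vanish identically near $0$. Theorems \ref{uniq} and \ref{mult} give the following dichotomy.
\begin{quote}\itshape
If
\begin{equation}\label{form}
f(s)=c_1f_p(s)+c_2s\qquad\hbox{for some } p>0,\ c_1,c_2\in\R,
\end{equation}
then \eqref{P} has at most one linearly stable positive solution, whatever $a$ and $\lambda$ are. Otherwise, for every $k$ there are $\lambda\in\R$ and a smooth sign-changing $a$ for which it has at least $k$.
\end{quote}
The proviso on constant $\varphi_0$ cannot be dropped (Remark \ref{exc}).

Section \ref{s2} contains a Picone identity with a free test function, and Section \ref{s3} derives uniqueness from it, with no continuation argument. Behind this proof lies the substitution $z=u^{1-p}$, used for sublinear problems by C. Bandle, M. A. Pozio \& A. Tesei \cite{BPT} and H. Brezis \& S. Kamin \cite{BK}. Section \ref{s4} proves the converse. It uses weakly coupled bistable cells, as H. Matano \cite{Ma} did, but here the domain is prescribed and the cells must be separated by the weight. One step exploits the stabilizing effect of concavity found by K. J. Brown \& P. Hess \cite{BH}.

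Finally, Section \ref{s5} extends the global description of the stable branch in \cite{FL} to every $p>1$. That branch either ends at a turning point or blows up, and whether each option can occur is left open after Theorem 4.1 of \cite{FL}. There the first option is obtained from the a priori bounds of H. Amann \& J. L\'opez-G\'omez \cite{ALG}, which restrict $p$ and the way $a$ vanishes. We show that both options occur. We also characterize them for every continuous weight, when $N\le10$ or $p$ lies below the exponent of D. D. Joseph \& T. S. Lundgren \cite{JL}, and we prove that the characterization fails for all other $p$.

\section{A Picone identity with a free test function}\label{s2}

Let $H:=\{w\in H^1(\Omega):w=0\hbox{ on }\GD\}$, $|\xi|_A^2:=\langle A\xi,\xi\rangle$ and
\[
\cE(w,\zeta):=\int_\Omega\big(\langle A\nabla w,\nabla\zeta\rangle+Cw\zeta\big)+\int_{\GR}\beta w\zeta .
\]
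Let $X:=\varphi_0\,\cC(\bar\Omega)$, with norm $\|u/\varphi_0\|_\infty$, and write $u\gg0$ if $u\ge c\varphi_0$ for some $c>0$. Fix $\theta>\max\{N,2\}$. We use the standard linear theory (see \cite{Am,Da,LG13}). In particular, for $\omega>-\sigma_0$ the operator $R:=(\cL+\omega)^{-1}$ is compact from $L^\theta$ to $X$, satisfies $Rh\gg0$ if $h\gneq0$, and is bounded from $L^s$ to $L^q$ if $1<s\le q\le\infty$ and $1/s-1/q<2/N$.

A \emph{positive solution} of \eqref{P} is a weak solution $u\in H\cap X$ with $u\gg0$. If $f\in\cC^1[0,\infty)$, every bounded weak solution $u\gneq0$ is of this kind. Given a positive solution $(\lambda,u)$, put
\[
Q_u(w,\zeta):=\cE(w,\zeta)+\int_\Omega(af'(u)-\lambda)w\zeta,
\]
and let $\Sigma$ be the infimum of $Q_u(w,w)$ over the $w\in H$ that vanish near $\GD$ and have $\|w\|_2=1$. When $af'(u)$ is bounded, $\Sigma$ is the principal eigenvalue of the linearization. We call $u$ \emph{stable} if $\Sigma\ge0$, \emph{linearly stable} if $\Sigma>0$, and \emph{neutrally stable} if $\Sigma=0$.

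\begin{theorem}\label{picone}
Let $u,v\in H\cap X$, $u,v\gg0$, $r:=u/v$ and $\Phi\in\cC^2(0,\infty)$. Then, for every $\zeta\in H\cap X$,
\begin{equation}\label{pic}
\cE(v\Phi(r),\zeta)=\cE\big(u,\Phi'(r)\zeta\big)+\cE\big(v,[\Phi(r)-r\Phi'(r)]\zeta\big)-\int_\Omega\zeta v\,\Phi''(r)|\nabla r|_A^2 .
\end{equation}
\end{theorem}

\begin{proof}
The quotient $r$ lies between two positive constants, $\zeta/v$ is bounded, and $v\nabla r=\nabla u-r\nabla v\in L^2$. So all the arguments of $\cE$ belong to $H$. Moreover,
\[
v\Phi=\Phi'u+(\Phi-r\Phi')v,\qquad \nabla(v\Phi)=\Phi'\nabla u+(\Phi-r\Phi')\nabla v .
\]
Hence the sum of the first two terms on the right of \eqref{pic}, minus the left hand side, is
\[
\int_\Omega\zeta\,\Phi''(r)\langle A(\nabla u-r\nabla v),\nabla r\rangle=\int_\Omega\zeta v\,\Phi''(r)|\nabla r|_A^2 .\qedhere
\]
\end{proof}

The choice $\zeta=v$, $g=\Phi'$ gives the weak form of \cite[Th.~2.1]{FL}:
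\begin{equation}\label{pic0}
\cE(u,g(r)v)-\cE(v,g(r)u)=\int_\Omega v^2g'(r)|\nabla r|_A^2 .
\end{equation}

We will need two facts of a classical nature (cf.\ \cite{Am}). In both, $a\in L^\infty(\Omega)$, and either $f\in\cC^1[0,\infty)$ or $a$ vanishes near $\GD$. Sub and supersolutions are bounded, nonnegative and understood in the weak sense. They belong to $H$ and $H^1(\Omega)$, respectively.

\begin{lemma}\label{barrier}
Let $u^-\le u^+$ be a subsolution and a supersolution of \eqref{P}. Suppose that $u^-$ is not a solution, and that $u^-\gg0$ if $f\notin\cC^1[0,\infty)$. Then there is a stable positive solution in $[u^-,u^+]$.
\end{lemma}

\begin{proof}
For large $\omega$, $F(x,s):=(\omega+\lambda)s-a(x)f(s)$ is strictly increasing in $s\in[u^-(x),\|u^+\|_\infty]$. Monotone iteration gives the least solution $u$ in $[u^-,u^+]$, and
$u-u^-\ge R[F(\cdot,u)-F(\cdot,u^-)]\gg0$.
Suppose $\Sigma<0$, and let $\psi\gg0$ be the principal eigenfunction of the linearization. As $s\downarrow0$,
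\[
(\cL-\lambda)(u-s\psi)+af(u-s\psi)=s\,(-\Sigma+o(1))\psi .
\]
So, for small $s$, $u-s\psi$ is a supersolution above $u^-$. This contradicts the minimality of $u$.
\end{proof}

\begin{lemma}\label{curve}
Near a linearly stable positive solution, the solutions of \eqref{P} in $\R\times X$ form a $\cC^1$ graph over $\lambda$. Near a neutrally stable one they form a regular $\cC^1$ curve $(\lambda(s),u(s))$, and $\lambda'(s)=0$ at each of its neutrally stable points. The values of $\lambda$ with a neutrally stable positive solution form a null set.
\end{lemma}

\begin{proof}
The map $\mathfrak F(\lambda,u):=u-R[(\omega+\lambda)u-af(u)]$ is $\cC^1$ on $\R\times\{u\in X:u\gg0\}$, and $D_u\mathfrak F$ is Fredholm of index zero. If $\Sigma>0$, it is invertible. If $\Sigma=0$, its kernel is spanned by some $\psi\gg0$, and $D_\lambda\mathfrak F=-Ru$ is not in its range because $\int u\psi>0$. The implicit function theorem gives the curves. Along them,
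\begin{equation}\label{der}
\big(\cL-\lambda(s)+af'(u(s))\big)u'(s)=\lambda'(s)u(s).
\end{equation}
At a neutrally stable point, testing with the principal eigenfunction gives $\lambda'(s)=0$. As $X$ is separable, countably many curves cover all such points. Sard's theorem for $\cC^1$ functions of one variable ends the proof.
\end{proof}

\section{Uniqueness of the stable solution for every power}\label{s3}

If \eqref{form} holds and $c_1a\equiv0$, then \eqref{P} is linear and no positive solution is linearly stable. The next result covers the remaining cases.

\begin{theorem}\label{uniq}
Assume \eqref{form} and $c_1a\not\equiv0$. Let $(\lambda,u)$ and $(\mu,v)$ be positive solutions of \eqref{P}, with $u$ stable and $\mu\ge\lambda$. Then $u\le v$. In particular, for each $\lambda$ there is at most one stable positive solution, and it is the minimal one. If, in addition, $p>1$ and $u$ is neutrally stable, then $(\mu,v)=(\lambda,u)$.
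\end{theorem}

\begin{proof}
Replacing $(C,a)$ by $(C+c_2a,c_1a)$, which does not change $Q_u$, we can assume that $f=f_p$. Let $r=u/v$ and $w:=vf_p(r)$. Direct calculations, valid also for $p=1$, give
\[
f_p(r)-rf_p'(r)=-r^p,\qquad f_p''(r)=pr^{p-2},\qquad f_p'(r)f_p(u)-r^pf_p(v)=f_p'(u)\,w .
\]
Thus, inserting the equations of $u$ and $v$ in \eqref{pic} with $\Phi=f_p$, we find that
\begin{equation}\label{key}
Q_u(w,\zeta)=-\int_\Omega\zeta v\big[\,p\,r^{p-2}|\nabla r|_A^2+(\mu-\lambda)r^p\,\big],\qquad \zeta\in H\cap X .
\end{equation}
Since $\varphi_0f_p'(u)$ is bounded, Hardy's inequality shows that $Q_u$ is continuous on $H$. By density, it is nonnegative there. Take $\zeta=w^+$. The left hand side of \eqref{key} is then $Q_u(w^+,w^+)\ge0$, and $w>0$ exactly where $r>1$. Hence $\nabla r=0$ a.e.\ in $\{r>1\}$, so $(r-1)^+$ is constant.

If this constant were positive, \eqref{key} would give $\mu=\lambda$, and the two equations would give $a\,[f_p(u)/u-f_p(v)/v]=0$. This is impossible, because $f_p(s)/s$ is strictly increasing and $a\not\equiv0$. Therefore $u\le v$.

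If $p>1$ and $\Sigma=0$, take as $\zeta$ the principal eigenfunction of the linearization. The left hand side of \eqref{key} vanishes, so $\mu=\lambda$ and $r$ is constant. As before, $r=1$.
\end{proof}

\section{Optimality of Theorem \ref{uniq}}\label{s4}

\begin{theorem}\label{mult}
Let $\Omega$, $\cL$ and $\cB$ be given, and suppose that $f$ is not of the form \eqref{form}. If $\varphi_0$ is constant, suppose also that $f$ does not vanish identically near $0$. Then, for every $k\ge1$, there exist $\lambda\in\R$ and a sign-changing $a\in\cC_c^\infty(\Omega)$ such that \eqref{P} has at least $k$ linearly stable positive solutions.
\end{theorem}

The proof relies on three lemmas. The first one reduces it to the construction of sub and supersolutions.

\begin{lemma}\label{reduce}
Suppose that $a\in L^\infty(\Omega)$ vanishes near $\GD$ and that \eqref{P} has $k$ stable positive solutions for every $\lambda$ in an open interval $J$. Then the conclusion of Theorem \ref{mult} holds for this $k$.
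\end{lemma}

\begin{proof}
By Lemma \ref{curve}, for some $\lambda\in J$ these $k$ solutions are linearly stable. Let $\Omega'\subset\Omega$ be a nonempty open set, at positive distance from $\GD$, outside which $a=0$. By the implicit function theorem and the continuity of the principal eigenvalue with respect to the potential in $L^\theta$, the $k$ solutions persist and stay linearly stable under small perturbations of $a$ in $L^\theta(\Omega')$. The sign-changing functions of $\cC_c^\infty(\Omega')$ are dense in that space.
\end{proof}

The second lemma is the place where the failure of \eqref{form} is used.

\begin{lemma}\label{three}
If $f$ is not of the form \eqref{form}, there exist a finite sum
\[
h(t)=\sum_j\alpha_jf(\tau_jt)-\mu t,\qquad \alpha_j,\mu\in\R,\quad\tau_j>0,
\]
and $0<t_1<t_2<t_3$ such that $h(t_1)>0$, $h(t_2)<0$ and $h(t_3)>0$.
\end{lemma}

\begin{proof}
Let $E$ be the space of all such sums. If $\dim E\ge3$, the evaluations at some three positive points are linearly independent on $E$, and the result follows.

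Suppose $\dim E\le2$. As $f$ is not linear, each $f(\tau\,\cdot)$ is a combination of $f$ and the identity. Thus $G(x):=e^{-x}f(e^x)$ satisfies $G'(x+y)=\alpha(y)G'(x)$ for some function $\alpha$, and $G'\not\equiv0$. It follows that $G'$ has no zeros and that $G'(x+y)G'(0)=G'(x)G'(y)$. By continuity, $G'(x)=c_1e^{(p-1)x}$ for some $p\in\R$, that is, $f(s)=c_1f_p(s)+c_2s$. Since $f(0^+)=0$, we get $p>0$, a contradiction.
\end{proof}

The third lemma provides a weight that holds the solution at a low level and so separates the cells. We speak of the \emph{regular case} if $f\in\cC^1[0,\infty)$, and of the \emph{singular case} otherwise.

\begin{lemma}\label{wall}
Suppose that $f$ does not vanish identically near $0$, and let $\delta>0$. There exist $0\le\eta^-<\eta^+<\delta$, with $\eta^-=0$ in the regular case and $\eta^-\ge\eta^+/2$ in the singular case, having the following property. For every open set $D\subset\Omega$ of class $\cC^2$ and every $M>0$, there are $a\in L^\infty(D)$ and $v^-\le v^+$ in $W^{2,\theta}(D)$ such that
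\[
\pm\big[(\cL-\lambda)v^\pm+af(v^\pm)\big]\ge0\quad\hbox{in $D$, for all }|\lambda|\le M,
\]
while $v^\pm=\eta^\pm$ and $\dn v^+\ge M$ on $\partial D$. In the regular case, $v^-\equiv0$. In the singular case, $v^->0$ in $\bar D$ and $\dn v^-\le-M$ on $\partial D$.
\end{lemma}

\begin{proof}
Using the distance to $\partial D$, one finds $\xi\in\cC^2(\bar D)$, vanishing on $\partial D$, with $\|\xi\|_\infty$ as small and $\min_{\partial D}\dn\xi$ as large as desired.

In the regular case, pick $\eta^+\in(0,\delta)$ with $f(\eta^+)\ne0$, and let $v^+:=\eta^++\xi$, with $\xi$ so small that $f(v^+)$ has no zeros in $\bar D$. It suffices to take for $a$ a constant of large modulus with the sign of $f(\eta^+)$.

Consider the singular case. We claim that $|f|'$ fails to be nondecreasing on some component of $\{s\in(0,\delta):f(s)\ne0\}$. Otherwise $|f|$ is convex on each component and vanishes at its left end, so it increases and the component extends up to $\delta$. By our assumption, the only component is then $(0,\delta)$. There $|f|'$ is nonnegative and nondecreasing, so it has a finite limit at $0$, and we are in the regular case. This proves the claim.

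Changing the signs of $f$ and $a$ if necessary, we obtain $0<\eta^-<\eta^+<\delta$ with $f>0$ on $[\eta^-,\eta^+]$ and $f'(\eta^-)>f'(\eta^+)$. By subdividing the interval we can assume that $\eta^-\ge\eta^+/2$. Let $\Theta$ be a primitive of $1/f$ near $[\eta^-,\eta^+]$, and put $s^\pm:=\Theta(\eta^\pm)$, $g:=f'\circ\Theta^{-1}$ and $\cL_0:=\cL-C$. If $z=\Theta(v)$, then
\begin{equation}\label{Tv}
T_\lambda v:=\frac{(\cL-\lambda)v}{f(v)}=\cL_0z-g(z)|\nabla z|_A^2+(C-\lambda)\frac{v}{f(v)} .
\end{equation}
Choose $\varrho>0$ and constants $g^->g^+$ so that $g\ge g^-$ on $[s^--2\varrho,s^-+2\varrho]$ and $g\le g^+$ on $[s^+-2\varrho,s^++2\varrho]$. These intervals are disjoint. Fix $\xi$ as above, with $|\xi|\le\varrho$ and $f(\eta^\pm)(\dn\xi-1)\ge M$. Let $\chi\in\cC^2(\bar D)$ be positive in $D$, with $\chi=|\nabla\chi|=0$ on $\partial D$, and let $\zeta_n:=n^{-1/2}\chi\sin(nx_1)$. Then $\zeta_n\to0$ uniformly, while $|\nabla\zeta_n|\to\infty$ in measure. We set
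\[
v^-:=\Theta^{-1}(s^--\xi+\zeta_n),\qquad v^+:=\Theta^{-1}(s^++\xi+\zeta_n+\xi_n),
\]
with $\xi_n$ still to be chosen. As long as
\begin{equation}\label{small}
|\zeta_n|+|\xi_n|\le\varrho,\qquad|\nabla\xi_n|\le1,
\end{equation}
we have $v^-<v^+$, and \eqref{Tv} and Young's inequality give
\begin{equation}\label{gap}
T_\lambda v^+-T_{\lambda'}v^-\ge\cL_0\xi_n+\tfrac12(g^--g^+)|\nabla\zeta_n|_A^2-M_1,\qquad|\lambda|,|\lambda'|\le M,
\end{equation}
with $M_1$ independent of $n$ and $\xi_n$. Define $\xi_n$ by
\[
\cL_0\xi_n=\big(M_1-\tfrac12(g^--g^+)|\nabla\zeta_n|_A^2\big)^+\ \hbox{ in }D,\qquad\xi_n=0\ \hbox{ on }\partial D .
\]
The right hand side tends to $0$ in $L^\theta$, so $\xi_n\to0$ in $\cC^1(\bar D)$. For large $n$, \eqref{small} holds, the right hand side of \eqref{gap} is nonnegative, and the boundary conditions are met. The weight $a:=-\max_{|\lambda'|\le M}T_{\lambda'}v^-$ has the required property.
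\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
In Steps 1--3 we assume that $f$ does not vanish identically near $0$.

\smallskip\noindent\emph{Step 1: the cells.}
The principal Dirichlet eigenvalue of $\cL$ in a ball depends continuously on the radius and tends to $\infty$ as the ball shrinks. So there are balls $G_1,\dots,G_k$, with disjoint closures contained in $\Omega$, having the same eigenvalue $\sigma>\max C$. Take $h,t_1,t_2,t_3$ from Lemma \ref{three}, and normalize the principal eigenfunction $\varphi_i$ of $G_i$ so that $\max\varphi_i>\max_j\tau_j$.

For every $i$ and $j$, place a continuous bump of mass $\alpha_j\tau_j^{-1}\int\varphi_i^2$ at a point of $G_i$ where $\varphi_i=\tau_j$. Let $b\in\cC_c(\bigcup_iG_i)$ be their sum. If the bumps are narrow enough, then
\[
h_i(t):=\int_{G_i}b\,\varphi_if(t\varphi_i)-\mu t\int_{G_i}\varphi_i^2
\]
has the sign of $h$ at $t_1,t_2,t_3$. Put $I_i:=\int_{G_i}(\sigma-C)\varphi_i>0$. Since $h_i(0^+)=0$, we can fix first $\rho>0$ and then $t_0\in(0,t_1)$ so that, for all $i$,
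\begin{equation}\label{signs}
h_i(t_0)<\tfrac12\rho I_i,\qquad h_i(t_1)>\rho I_i,\qquad h_i(t_2)<0,\qquad h_i(t_3)>\rho I_i .
\end{equation}

\smallskip\noindent\emph{Step 2: two ordered pairs in each cell.}
For small $\delta$, take $\eta^\pm$ from Lemma \ref{wall} and put $\e:=\eta^+/\rho$, $\eta_0=\eta_2:=\eta^-$ and $\eta_1=\eta_3:=\eta^+$. For $0\le l\le3$, let
\[
\kappa_{il}:=\Big(h_i(t_l)-\frac{\eta_l}{\e}I_i\Big)\Big/\int_{G_i}\varphi_i .
\]
By the Fredholm alternative, there is a unique $y_{il}$, orthogonal to $\varphi_i$ and vanishing on $\partial G_i$, such that
\[
(\cL-\sigma)y_{il}=\kappa_{il}+\mu t_l\varphi_i-bf(t_l\varphi_i)+\frac{\eta_l}{\e}(\sigma-C)\quad\hbox{in }G_i .
\]
Since $0\le\eta_l/\e\le\rho$, it is bounded in $\cC^1(\bar G_i)$ independently of $\delta$. Hence $w_{il}:=t_l\varphi_i+\e y_{il}+\eta_l$ satisfies
\[
(\cL-\sigma-\e\mu)w_{il}+\e bf(w_{il})=\e\,(\kappa_{il}+o(1))\quad\hbox{uniformly in $G_i$, as }\delta\to0 .
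\]
By \eqref{signs}, the numbers $\kappa_{i1}$, $-\kappa_{i2}$ and $\kappa_{i3}$ have a positive lower bound independent of $\delta$. So does $-\kappa_{i0}$ in the singular case. In the regular case we redefine $w_{i0}:=0$.

Fix $\delta$ small. Then $w_{il}\ge\eta_l$, $w_{i0}\le w_{i1}$, $w_{i2}\le w_{i3}$, and
\begin{equation}\label{sep}
w_{i1}<w_{i2}\quad\hbox{at the center of }G_i .
\end{equation}
Set $a:=\e b$ in the cells. There is an open interval $J\subset(\sigma-1,\sigma+1)$, containing $\sigma+\e\mu$, such that for $\lambda\in J$ the function $(\cL-\lambda)w_{il}+af(w_{il})$ is positive if $l=1,3$, negative if $l=2$, and nonpositive if $l=0$.

\smallskip\noindent\emph{Step 3: gluing.}
Let $G_0$ be a collar of $\GD$ in $\Omega$, empty if $\GD=\emptyset$. We take it so thin that it is of class $\cC^2$, stays away from the cells and from $\GR$, and has first Dirichlet eigenvalue greater than $\sigma+1$. Set $a:=0$ in $G_0$. Let $e_\lambda$ solve $(\cL-\lambda)e_\lambda=0$ in $G_0$, with $e_\lambda=0$ on $\GD$ and $e_\lambda=1$ on the rest of $\partial G_0$. These functions are bounded in $\cC^1(\bar G_0)$ for $\lambda\in J$, and by Hopf's lemma each exceeds a positive multiple of $\varphi_0$.

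In $D:=\Omega\setminus\bigcup_{i=0}^k\bar G_i$, take $a$ and $v^\pm$ from Lemma \ref{wall}, with $M$ large. For $\lambda\in J$ and $\emptyset\ne S\subset\{1,\dots,k\}$, define
\[
(u_S^-,u_S^+):=\left\{\begin{array}{ll}
(w_{i2},w_{i3})&\hbox{in }G_i,\ i\in S,\\
(w_{i0},w_{i1})&\hbox{in }G_i,\ i\in\{1,\dots,k\}\setminus S,\\
(\eta^-e_\lambda,\eta^+e_\lambda)&\hbox{in }G_0,\\
(v^-,v^+)&\hbox{in }\bar D .
\end{array}\right.
\]
These functions are continuous and ordered, they belong to $H$, and they satisfy the appropriate differential inequalities on each piece. Let $\mathrm n$ be the outward normal of $D$, and let $w^\pm$ denote the pieces of $u_S^\pm$ outside $D$. Integration by parts shows that $u_S^-$ is a subsolution and $u_S^+$ is a supersolution as soon as
\[
\pm\dn(v^\pm-w^\pm)\ge0\ \hbox{ on }\partial D\cap\Omega,\qquad\pm\cB v^\pm\ge0\ \hbox{ on }\GR .
\]
Since $w^\pm$ and $\eta^\pm$ do not depend on $M$, these inequalities hold for large $M$. For the lower sign in the regular case, they hold simply because $v^-\equiv0$ and $w^-\ge0$.

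In the singular case $u_S^-\gg0$. In both cases $u_S^-$ is not a solution, because $S\ne\emptyset$. So Lemma \ref{barrier} gives a stable positive solution in $[u_S^-,u_S^+]$. By \eqref{sep}, these $2^k-1\ge k$ solutions are distinct, and Lemma \ref{reduce} applies.

\smallskip\noindent\emph{Step 4: $f$ vanishes near $0$.}
Now $\varphi_0$ is not constant, so its range contains an open interval $I$. Since $f\not\equiv0$, there is a largest $\eta>0$ with $f=0$ on $[0,\eta]$. Choose $t_1<\dots<t_{2k}$ with $\eta/t_l\in I$. On a short interval to the right of $\eta/t_l$, the function $f(t_l\,\cdot)$ is not identically zero, whereas $f(t_j\,\cdot)$ vanishes for $j<l$. Thus the functions $f(t_l\varphi_0)$ are linearly independent, and there is $b\in\cC_c(\Omega)$ with $\int b\varphi_0f(t_l\varphi_0)=(-1)^l$ for all $l$.

Let $y_l\in H\cap X$ solve $(\cL-\sigma_0)y_l=(-1)^l\varphi_0-bf(t_l\varphi_0)$, and put $w_l:=t_l\varphi_0+\e y_l$. Then
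\[
(\cL-\sigma_0)w_l+\e bf(w_l)=\e\big((-1)^l+o(1)\big)\varphi_0\qquad\hbox{as }\e\downarrow0 .
\]
Fix $\e$ small and let $a:=\e b$. For all $\lambda$ close to $\sigma_0$, the functions $0\ll w_1\ll\dots\ll w_{2k}$ are alternately strict sub and supersolutions. Lemmas \ref{barrier} and \ref{reduce} end the proof.
\end{proof}

\begin{remark}\label{exc}
The additional assumption is needed whenever $\varphi_0$ is constant, that is, when $\GD=\emptyset$, $\beta=0$ and $C\equiv\sigma_0$. Let $f(s)=((s-1)^+)^2$, and let $u$ be a linearly stable positive solution. Then $f(u)\not\equiv0$, since otherwise $\Sigma=0$. Testing \eqref{P} with $f(u)f'(u)$ gives
\[
0<Q_u(f(u),f(u))=-2\int_\Omega f(u)|\nabla u|_A^2+(\lambda-\sigma_0)\int_\Omega f(u)\,(u-1)^+(u+1).
\]
So $\lambda>\sigma_0$, and testing with $(1-u)^+$ yields $u\ge1$. As $f$ is quadratic on $[1,\infty)$, two such solutions satisfy $Q_u(u-v,u-v)+Q_v(u-v,u-v)=0$, whence $u=v$. Thus uniqueness holds for all $a$ and $\lambda$, although \eqref{form} fails.
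\end{remark}

\section{Global structure of the stable branch when $f(u)=u^p$, $p>1$}\label{s5}

Throughout this section $f(u)=u^p$ with $p>1$, and $a\in\cC(\bar\Omega)$ changes sign. For $p\ge2$, the next result is essentially contained in \cite[Ths.~3.6, 3.8 and 4.1]{FL}.

\begin{theorem}\label{branch}
The problem \eqref{P} has a stable positive solution for some $\lambda$ if, and only if,
\begin{equation}\label{D}
\int_\Omega a\varphi_0^{p+1}>0 .
\end{equation}
In that case, the supremum $\lambda_*$ of the values of $\lambda$ with a positive solution belongs to $(\sigma_0,\infty)$. The linearly stable positive solutions form an increasing $\cC^1$ curve $u_\lambda$, $\sigma_0<\lambda<\lambda_*$, emanating from $(\sigma_0,0)$. Exactly one of the following options occurs:
\begin{enumerate}[{\rm i)}]
\item As $\lambda\uparrow\lambda_*$, $u_\lambda$ converges to a neutrally stable solution $u_*$. It is the only positive solution at $\lambda_*$, and it is a quadratic subcritical turning point.
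\item $\|u_\lambda\|_\infty\to\infty$ as $\lambda\uparrow\lambda_*$, and there is no positive solution at $\lambda_*$.
\end{enumerate}
\end{theorem}

For a closed set $K\subset\bar\Omega$ we will write
\[
\sigma(K):=\inf\{\cE(w,w):\ w\in H,\ \|w\|_2=1,\ w=0\hbox{ a.e.\ outside }K\},
\]
with $\inf\emptyset=\infty$. The infimum is attained when it is finite.

\begin{proof}[Proof of Theorem \ref{branch}]
A positive solution $(\lambda,u)$ is the principal eigenpair of $\cL+au^{p-1}$. A minimizer for $\sigma(\{a\le0\})$ vanishes where $a>0$, so it is not a multiple of $u$. Inserting it in the Rayleigh quotient gives
\begin{equation}\label{upper}
\lambda<\sigma(\{a\le0\})<\infty .
\end{equation}
Next, $Q_u(u,u)=(p-1)\big(\lambda\|u\|_2^2-\cE(u,u)\big)$, so
\begin{equation}\label{energy}
\cE(u,u)\le\lambda\|u\|_2^2\qquad\hbox{if $u$ is stable.}
\end{equation}
This forces $\lambda>\sigma_0$, for otherwise $\lambda=\sigma_0$, $u$ is a multiple of $\varphi_0$ and $a\equiv0$. As in \cite[Th.~3.5]{FL}, \eqref{pic0} with $v=\varphi_0$ and $g(r)=r^{-p}$ gives $(\lambda-\sigma_0)\int u\varphi_0r^{-p}\le\int a\varphi_0^{p+1}$. Hence any positive solution with $\lambda>\sigma_0$ implies \eqref{D}.

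Conversely, let $d:=\int a\varphi_0^{p+1}>0$, and let $y\in H\cap X$ solve $(\cL-\sigma_0)y=d\varphi_0-a\varphi_0^p$. Then $u^+:=t\varphi_0+t^py$ satisfies
\[
(\cL-\sigma_0)u^++a(u^+)^p=t^p(d+o(1))\varphi_0\qquad\hbox{as }t\downarrow0 .
\]
So, for each small $t$, it is a supersolution when $\lambda$ is close to $\sigma_0$. For any $\lambda>\sigma_0$, small multiples of $\varphi_0$ are strict subsolutions. Thus $\lambda_*>\sigma_0$.

For $\lambda\in(\sigma_0,\lambda_*)$, a solution at some $\mu>\lambda$ is a supersolution, and Lemma \ref{barrier} gives a stable solution $u_\lambda$. By Theorem \ref{uniq}, it is the only stable one and it is linearly stable. By Lemma \ref{curve} and \eqref{der}, $\lambda\mapsto u_\lambda$ is $\cC^1$ and increasing. The supersolutions $u^+$ show that $u_\lambda\to0$ as $\lambda\downarrow\sigma_0$.

By Theorem \ref{uniq}, a positive solution at $\lambda_*$ bounds every $u_\lambda$. So ii) holds if the curve is unbounded. If it is bounded, it converges in $X$ to a stable solution $u_*$. This solution is neutrally stable, by Lemma \ref{curve} and the definition of $\lambda_*$, and hence unique, by Theorem \ref{uniq}.

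Finally, $u\mapsto u^p=\varphi_0^p(u/\varphi_0)^p$ is analytic from $\{u\in X:u\gg0\}$ to $\cC(\bar\Omega)$. So the curve of Lemma \ref{curve} through $(\lambda_*,u_*)$ is analytic, and we can assume that $\lambda'(0)=0$ and $u'(0)=\psi\gg0$. Differentiating \eqref{der}, and applying \eqref{pic0} to $\psi$ and $u_*$ with $g(r)=r^2$, we get
\[
\lambda''(0)\int_\Omega u_*\psi=p(p-1)\int_\Omega au_*^{p-2}\psi^3=-2p\int_\Omega u_*\psi\,\Big|\nabla\frac{\psi}{u_*}\Big|_A^2<0 .
\]
The inequality is strict because a constant $\psi/u_*$ would imply $a\equiv0$.
\end{proof}

\subsection{Characterization of the blow-up}

Let $Z:=a^{-1}(0)$, and let $\gamma_p:=p+\sqrt{p^2-p}$ be the larger root of $\gamma^2-2p\gamma+p$. The condition
\begin{equation}\label{JL}
N<2+\frac{4\gamma_p}{p-1}
\end{equation}
holds for every $p>1$ if $N\le10$. For $N\ge11$ it means that $p$ is smaller than the Joseph--Lundgren exponent $\frac{(N-2)^2-4N+8\sqrt{N-1}}{(N-2)(N-10)}$.

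\begin{theorem}\label{end}
Assume \eqref{D}. Then $\lambda_*\le\sigma(Z)$. If $\lambda_*=\sigma(Z)$, option {\rm ii)} occurs. If $\lambda_*<\sigma(Z)$, the curve $u_\lambda$ is bounded in $H^1(\Omega)$ and, under \eqref{JL}, option {\rm i)} occurs. In particular, {\rm i)} occurs whenever \eqref{JL} holds and $Z$ has measure zero.
\end{theorem}

As in M. G. Crandall \& P. H. Rabinowitz \cite{CR} and A. Farina \cite{Fa}, we test the stability with a power of $u$. The weight can be eliminated from the resulting inequality, so its sign and its rate of vanishing play no role.

\begin{proof}
The first two assertions follow from \eqref{upper}, since $\sigma(\{a\le0\})\le\sigma(Z)$.

Let $u=u_\lambda$, $1\le\gamma<\gamma_p$, $w:=u^\gamma$ and $\ell:=\int_\Omega(C-\lambda)w^2+\int_{\GR}\beta w^2$. Testing \eqref{P} with $u^{2\gamma-1}$, and using $Q_u(w,w)\ge0$, gives
\[
\frac{2\gamma-1}{\gamma^2}\int_\Omega|\nabla w|_A^2+\ell+\int_\Omega au^{p-1}w^2=0,\qquad
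\int_\Omega|\nabla w|_A^2+\ell+p\int_\Omega au^{p-1}w^2\ge0 .
\]
Hence
\[
\Big(\frac{p(2\gamma-1)}{\gamma^2}-1\Big)\int_\Omega|\nabla w|_A^2\le-(p-1)\ell ,
\]
and the factor on the left is positive. By the trace inequality, $\|u^\gamma\|_{H^1}\le c\|u^\gamma\|_2$, with $c$ independent of $\lambda$. Sobolev's inequality gives $\|u\|_q\le c\|u\|_{2\gamma}$ for $q=2\gamma N/(N-2)$, or for any finite $q$ if $N\le2$. Interpolating $L^{2\gamma}$ between $L^2$ and $L^q$, we obtain
\begin{equation}\label{rev}
\|u_\lambda\|_{H^1}+\|u_\lambda\|_q\le c_q\|u_\lambda\|_2\qquad\hbox{for all }\ 2\le q<\frac{2\gamma_pN}{(N-2)^+}.
\end{equation}
In particular, $q=2p$ is allowed.

Suppose that $\|u_\lambda\|_2\to\infty$ as $\lambda\uparrow\lambda_*$, and put $w_\lambda:=u_\lambda/\|u_\lambda\|_2$. By \eqref{rev}, along a sequence, $w_\lambda$ converges to some $w_*$, weakly in $H$ and strongly in $L^2\cap L^p$. Since
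\[
aw_\lambda^p=\|u_\lambda\|_2^{1-p}(\lambda-\cL)w_\lambda\to0
\]
in the sense of distributions, $w_*=0$ a.e.\ outside $Z$. Moreover $\|w_*\|_2=1$, and $\cE(w_*,w_*)\le\lambda_*$ by \eqref{energy}. Thus $\sigma(Z)\le\lambda_*$.

Consequently, if $\lambda_*<\sigma(Z)$, all the norms in \eqref{rev} stay bounded. Under \eqref{JL} we can choose $q>\max\{p,N(p-1)/2\}$. As $u_\lambda=R[(\omega+\lambda)u_\lambda-au_\lambda^p]$, a bound in $L^q$ gives a bound in $L^{q'}$ whenever $1/q'>p/q-2/N$. The admissible gain $2/N-(p-1)/q$ is positive and grows with $q$. So finitely many steps give a bound in $L^\infty$.
\end{proof}

\subsection{Both options occur}

Theorem \ref{end} provides examples of i). For examples of ii), put
\[
\cN_\lambda z:=\frac1{p-1}\Big(-\mathrm{div}(A\nabla z)+\frac p{p-1}\frac{|\nabla z|_A^2}{z}\Big)+(\lambda-C)z ,
\]
where the quotient is taken to be $0$ where $z=|\nabla z|=0$. If $z=u^{1-p}$, then $\cN_\lambda z=-u^{-p}(\cL-\lambda)u$. So $u$ is a supersolution of the differential equation exactly when $\cN_\lambda z\le a$. The operator $\cN_\lambda$ is positively homogeneous and, by the Cauchy--Schwarz inequality, subadditive.

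Blow-up at the principal eigenvalue of $Z$ is classical for $a\ge0$ \cite{Ou1}, and weights of the form $a^+-ta^-$ were analyzed by J. L\'opez-G\'omez \cite{LG00}. The next result applies to every $\Omega$, $\cL$, $\cB$ and $p>1$. For instance, $K_0$ and $K_1$ can be disjoint closed balls, with $K_1$ small.

\begin{proposition}
Suppose that $\{a\le0\}$ is the union of two disjoint compact sets $K_0,K_1\subset\Omega$, with $a=0$ on $K_0$ and $\sigma(K_0)<\sigma(K_1)$. Then, for small $t>0$, the weight $a_t:=a^+-ta^-$ satisfies \eqref{D} and $\lambda_*=\sigma(K_0)$, and option {\rm ii)} occurs.
\end{proposition}

\begin{proof}
If $K\subset\Omega$ is compact and $\lambda<\sigma(K)$, then, by weak compactness, $K$ has a smooth neighborhood whose first Dirichlet eigenvalue exceeds $\lambda$. The solution of $(\cL-\lambda)\psi=1$ there, with zero boundary values, is positive and satisfies $\cN_\lambda(\psi^{1-p})=-\psi^{-p}$.

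Put $\Lambda:=\sigma(K_0)>\sigma_0$, and take this $\psi$ for $(K_1,\Lambda)$. Let $z_1:=\chi^2\psi^{1-p}$, where the cut-off function $\chi$ equals $1$ near $K_1$ and is compactly supported in the domain of $\psi$, away from $K_0$. Then $\cN_\Lambda z_1$ is bounded, vanishes near $K_0$, and lies below a negative constant near $K_1$. Choose first $s_1>0$ and then $t>0$ small. Then $a_t-s_1\cN_\Lambda z_1$ is nonnegative, and it has a positive lower bound outside each neighborhood of $K_0$.

Given $\lambda\in(\sigma_0,\Lambda)$, choose $v\in W^{2,\theta}(\Omega)$, positive in $\bar\Omega$, with $\cL v$ bounded and $\cB v\ge0$, which coincides near $K_0$ with the function $\psi$ for $(K_0,\lambda)$. Near $\partial\Omega$ one can take $v=1+\xi$, with $\xi$ as in the proof of Lemma \ref{wall}. For $z_0:=v^{1-p}$, the function $\cN_\lambda z_0$ is bounded, and negative near $K_0$. Thus, for small $s_0>0$,
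\[
\cN_\lambda(s_0z_0+s_1z_1)\le s_0\cN_\lambda z_0+s_1\cN_\Lambda z_1\le a_t .
\]
So $(s_0z_0+s_1z_1)^{-1/(p-1)}$, which is a multiple of $v$ near $\partial\Omega$, is a supersolution. Hence positive solutions exist for every $\lambda\in(\sigma_0,\Lambda)$, which implies \eqref{D}. By \eqref{upper}, there are none for $\lambda\ge\Lambda$.
\end{proof}

\subsection{Optimality of the Joseph--Lundgren exponent}

Our last result follows the idea of H. Brezis \& J. L. V\'azquez \cite{BV} that an unbounded stable solution must be extremal.

\begin{theorem}
Suppose that \eqref{JL} fails. Let $\Omega$ be the unit ball and $\cL=-\Delta$, with Neumann boundary conditions. There is a sign-changing $a\in\cC^\infty(\bar\Omega)$ satisfying \eqref{D} for which $Z$ has measure zero and option {\rm ii)} occurs.
\end{theorem}

\begin{proof}
Here $\sigma_0=0$. Let $m:=2/(p-1)$, so that $pm=m+2$. The assumption reads $(N-2)/(2m)\ge\gamma_p$, and it implies
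\begin{equation}\label{hardy}
pm(N-2-m)\le\frac{(N-2)^2}4,\qquad pm<\frac{N-2}2 .
\end{equation}
Set
\[
z:=|x|^2-\tfrac12|x|^4,\qquad U:=z^{-1/(p-1)},\qquad a:=\cN_\Lambda z=\cN_0z+\Lambda z,
\]
with $\Lambda>0$ large. Then $U$ solves \eqref{P} at $\lambda=\Lambda$ away from the origin. The weight is a rational function of $|x|^2$, smooth on $\bar\Omega$, with $a(0)=-m(N-2-m)<0$ and $a>0$ on $\partial\Omega$. So $Z$ is a finite union of spheres. The potential of $Q_U$ is
\[
\frac{pa}z-\Lambda=(p-1)\Lambda-\frac{pm(N-2-m)}{|x|^2}+O(1),
\]
with $O(1)$ independent of $\Lambda$. Recall Hardy's inequality,
\[
\frac{(N-2)^2}4\int_\Omega\frac{w^2}{|x|^2}\le\int_\Omega|\nabla w|^2+c\int_\Omega w^2,\qquad w\in H^1(\Omega).
\]
Together with \eqref{hardy}, it shows that $Q_U$ is continuous on $H^1(\Omega)$ and that $Q_U(w,w)\ge\|w\|_2^2$ for large $\Lambda$.

Suppose that \eqref{P} has a positive solution $v$ at $\lambda=\Lambda$. Then $v\in\cC^1(\bar\Omega)$, and $w:=vf_p(U/v)$ belongs to $H^1(\Omega)$ by the second inequality in \eqref{hardy}. The calculation leading to \eqref{key} gives $Q_U(w,\zeta)\le0$ for every smooth $\zeta\ge0$ vanishing near the origin. By density, this holds for $\zeta=w^+$. Thus $w^+=0$, that is, $U\le v$, which is impossible.

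On the other hand, for $0<\lambda<\Lambda$ and $\e>0$,
\[
\cN_\lambda(z+\e)-a=\lambda\e-(\Lambda-\lambda)z-\frac p{(p-1)^2}\,\frac{|\nabla z|^2}z\,\frac\e{z+\e}.
\]
This is nonpositive where $(\Lambda-\lambda)z\ge\lambda\e$. Elsewhere $\e/(z+\e)\ge(\Lambda-\lambda)/\Lambda$ and, for small $\e$, $|\nabla z|^2/z\ge1$. So for small $\e$ it is nonpositive everywhere, and $(z+\e)^{-1/(p-1)}$ is a bounded supersolution. Hence positive solutions exist for every $\lambda\in(0,\Lambda)$, but not at $\Lambda$. By Theorem \ref{branch} and its proof, \eqref{D} holds, $\lambda_*=\Lambda$, and option ii) occurs.
\end{proof}

\end{document}
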